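# The Brown–Toms computation of the Cuntz semigroup, from the definitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Toms proved that $W(A\otimes\mathcal K)\cong V(A)\sqcup \mathrm{SAff}(T(A))$ for unital simple exact tracial C\*-algebras with strict comparison and surjective rank map. We give a short proof using only functional calculus and compactness of $T(A)$. It needs no structure theory of Cuntz semigroups, and no exactness, separability or stable rank assumption. A supplement constructs suprema in the Cuntz semigroup by a Baire category argument. This makes the recent removal of the surjectivity hypothesis equally elementary.

## 1. The theorem and earlier proofs

Throughout, $A$ is a unital simple C\*-algebra whose space $T$ of tracial states is nonempty, and $B=A\otimes\mathcal K$. A *matrix* is an element of $\bigcup_k M_k(A)\subset B$, and $P_k$ is the unit of $M_k(A)$.

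For $a,b\in B_+$, write $a\precsim b$ if $a$ lies in the closure of $\{r^*br:r\in B\}$, and $a\sim b$ if $a\precsim b\precsim a$. The Cuntz semigroup $\mathrm{Cu}(A)=W(A\otimes\mathcal K)$ is $B_+/{\sim}$, ordered by $\precsim$, with direct sum as addition.

Extend each $\tau\in T$ to $B_+$ by $\tau(a)=\sum_i\tau(a_{ii})\in[0,\infty]$, and write $\widehat a(\tau)=\tau(a)$. Inequalities between functions on $T$ are pointwise. In particular, $f<g$ means $f(\tau)<g(\tau)$ for **every** $\tau$. For $n\ge1$ put
$$g_n(t)=\min\{1,(2^nt-1)_+\},\qquad a_n=g_n(a),\qquad d(a)=\sup_n\widehat{a_n}.$$
Since $g_n$ increases to the indicator function of $(0,\infty)$, for a matrix $a$ the value $d(a)(\tau)$ is the usual rank $\lim_n\tau(a^{1/n})$.

Let $\mathrm{Aff}_{++}(T)$ be the set of strictly positive continuous affine real functions on $T$. Let $\mathrm{SAff}(T)$ be the set of pointwise suprema of increasing sequences in $\mathrm{Aff}_{++}(T)$, with the value $\infty$ allowed. Let $V(A)$ be the Murray–von Neumann semigroup. Give $V(A)\sqcup\mathrm{SAff}(T)$ the usual addition and order on each part, together with
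$$[p]+f=\widehat p+f,\qquad [p]\le f\iff\widehat p<f,\qquad f\le[p]\iff f\le\widehat p .$$
We call $a\in B_+$ *soft* if it is not Cuntz equivalent to a projection.

**Theorem A.** *Assume:*

- **(C)** *(strict comparison) if $a,b$ are positive matrices and $d(a)<d(b)$, then $a\precsim b$;*
- **(R)** *every $f\in\mathrm{Aff}_{++}(T)$ equals $d(c)$ for some $c\in B_+$.*

*Then the map*
$$\Phi:\mathrm{Cu}(A)\to V(A)\sqcup\mathrm{SAff}(T),\qquad 
\Phi[a]=\begin{cases}[p]&\text{if } a\sim p\text{ for a projection }p,\\ d(a)&\text{if $a$ is soft,}\end{cases}$$
*is an isomorphism of ordered semigroups.*

This contains the main theorem of Brown and Toms [BT, Theorem 2.5]. They assume (C), exactness, and that every bounded, strictly positive, lower semicontinuous affine function is the rank of a soft matrix. The last assumption includes (R).

### Earlier proofs

The original proof builds on [PT] and [BPT]. It writes each soft class as a supremum of classes with continuous rank, using the theorem of Coward, Elliott and Ivanescu [CEI] that suprema exist. In the arXiv version its lemmas also use stable rank one and metrizability of $T$. Later treatments include [ERS, §6] and [GP].

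The shortest proof I know is that of Tikuisis and Toms [TT, Proposition 4.1 and Theorem 6.2]. To start it from (C), one first extends strict comparison from matrices to $B$, as in a footnote of Lin [L, §2]. A direct argument for one special case of the theorem, for $\mathcal Z$-stable algebras, appears in [IR].

### What is new

The contribution is the proof. We work with the increasing sequence of continuous functions $\widehat{a_n}$, rather than with its supremum alone, and prove two statements.

1. An element $a$ is soft exactly when $\widehat{a_n}<d(a)$ for all $n$.
2. If $a$ or $b$ is soft, then $a\precsim b$ exactly when $\widehat{a_n}<d(b)$ for all $n$.

These give the order, the addition, and the softness needed for surjectivity. The table shows how the inputs to the route through [TT] and [L] are removed.

| Step | Earlier input | Here |
|---|---|---|
| Strict inequalities of ranks | Complementation of projection classes [PT, Prop. 2.2], used twice | Statement 1 |
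| The three order relations involving a soft class | Separate cases, and approximation by compactly contained classes [CEI] | Statement 2 |
| Soft plus anything is soft | [PT, Cor. 2.9] | Statement 1 |
| Infinite direct sums are soft | Suprema and compactness of projection classes in $\mathrm{Cu}(A)$ | Statement 1 |
| Continuity of $\widehat{a_n}$ | Traces on the Pedersen ideal | Lemma 1, applied to one diagonal element |

Several ingredients are borrowed. Lemma 1 is a form of Rørdam's lemma [R, Proposition 2.4], which the earlier proofs also use; we include a short proof. Statement 1 is a tracial form of the familiar spectral description of projection classes (see [PT]). Inserting a continuous function between two ranks and using compactness is as in [BT] and [L]. The infinite direct sum is from [TT].

Sections 2 and 3 contain the entire proof and rely on none of the cited papers. Section 4 is a supplement.

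## 2. Preliminaries

The extended traces are additive on $B_+$ and satisfy
$$\tau(x^*x)=\sum_{i,j}\tau(x_{ij}^*x_{ij})=\tau(xx^*).$$
Every $\tau\in T$ is faithful on $A$ by simplicity, hence on $B_+$ by this formula.

Direct sums are formed as $\bigoplus_k c^{(k)}=\sum_k s_kc^{(k)}s_k^*$, where the $s_k\in1\otimes\mathcal B(\ell^2)$ are isometries with orthogonal ranges. For infinite sums we require $\|c^{(k)}\|\to0$. The functions $g_n$ act summand by summand, and $\tau(s_kcs_k^*)=\tau(c)$.

We have $xx^*\sim(xx^*)^2=x(x^*x)x^*\precsim x^*x$, so $xx^*\sim x^*x$ by symmetry. Functional calculus gives
$$0\le a_n\le a_{n+1}\le1,\qquad a_{n+1}a_n=a_n,\qquad a_n\precsim a,\qquad a^{1/2}a_na^{1/2}\to a.$$
Since $\{a:a\precsim b\}$ is closed, it follows that
$$a\precsim b\iff a_n\precsim b\ \text{ for all }n.\tag{1}$$
Since $g_k\circ g_n\le g_{n+1}$ for every $k$, we also have
$$d(a_n)\le\widehat{a_{n+1}}.\tag{2}$$

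**Lemma 1 (Rørdam).** *If $a\precsim b$, then for each $n$ there are $m$ and $x\in B$ with $x^*x=a_n$ and $xx^*\le b_m$.*

*Proof.* Put $\varepsilon=2^{-n-2}$ and $e=a_{n+1}$. Since $b^{1/2}b_kb^{1/2}\to b$, there are $k$ and $r\in B$ with $\|a-r^*b_kr\|\le\varepsilon$. Let $y=\varepsilon^{-1/2}b_k^{1/2}re^{1/2}$. As $g_{n+1}$ vanishes on $[0,2\varepsilon]$,
$$y^*y\ge\varepsilon^{-1}e^{1/2}(a-\varepsilon)e^{1/2}\ge e.$$
So $w=1-e+y^*y\ge1$ is invertible in the unitization of $B$. Since $(1-e)a_n=0$, we have $wa_nw=y^*y\,a_n\,y^*y$. Hence $x=(ya_ny^*)^{1/2}yw^{-1}$ satisfies $x^*x=a_n$. Finally, $b_{k+1}y=y$ gives $b_{k+1}x=x$, so $xx^*=b_{k+1}xx^*b_{k+1}\le b_{k+1}$. ∎

We record three consequences.

**(a)** *If $a\precsim b$, then for each $n$ there is $m$ with $\widehat{a_n}\le\widehat{b_m}$.* In particular $d(a)\le d(b)$, so $d$ is constant on Cuntz classes.

**(b)** *Each $a_n$ has the form $x^*x$ with $xx^*$ a matrix. Hence $\widehat{a_n}$ is finite, continuous and affine.*

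Indeed, let $h=\mathrm{diag}(1,\frac12,\frac13,\dots)\in B$. Then $P_kaP_k\precsim P_k\precsim h$ for all $k$, so $a\precsim h$. Lemma 1 gives $a_n=x^*x$ with $xx^*\le h_m\le P_{2^m}$.

**(c)** *$V(A)$ embeds in $\mathrm{Cu}(A)$ as an ordered semigroup, and $d(p)=\widehat p$ for projections $p$.*

Indeed, $g_n(p)=p$. So for projections $p\precsim q$, Lemma 1 gives $x^*x=p$ and $xx^*\le q$, which is Murray–von Neumann subequivalence. The converse is clear. If $p\sim q$, then $\widehat p=\widehat q<\infty$ by (a) and (b), and faithfulness forces $xx^*=q$.

## 3. Proof of Theorem A

**Lemma 2.** *If $a$ is soft, then $\widehat{a_n}<d(a)$ for all $n$. Otherwise $\widehat{a_n}=d(a)$ for all large $n$.*

*Proof.* Suppose $\tau(a_n)=d(a)(\tau)$ for some $n$ and some $\tau$. This number is finite by (b). So for all $m\ge n$ we have $\tau(a_m-a_n)=0$, and hence $a_m=a_n$. Thus $a_n=a_{n+1}a_n=a_n^2$ is a projection, and $a\sim a_n$ by (1). This proves the first assertion.

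If $a\sim p$ for a projection $p$, then (a) gives $d(a)=\widehat p\le\widehat{a_m}\le d(a)$ for all large $m$. ∎

**Lemma 3.** *Assume* (C). *If $a$ or $b$ is soft, then*
$$a\precsim b\iff\widehat{a_n}<d(b)\ \text{ for all }n.\tag{3}$$

*Proof.* Suppose $a\precsim b$, and fix $n$. By (a), for some $m$,
$$\widehat{a_n}\le d(a)\le d(b)\qquad\text{and}\qquad\widehat{a_n}\le\widehat{b_m}\le d(b).$$
By Lemma 2, the first chain contains a strict inequality if $a$ is soft, and the second does if $b$ is soft.

Conversely, assume the right side of (3), and fix $n$. The sets $\{\tau:\tau(a_{n+1})<\tau(b_m)\}$ are open by (b), increase with $m$, and cover $T$. By compactness, $\widehat{a_{n+1}}<\widehat{b_m}$ for some $m$. Let $a'$ and $b'$ be the matrices that (b) provides for $a_n$ and $b_m$. They are positive contractions, so by (2),
$$d(a')=d(a_n)\le\widehat{a_{n+1}}<\widehat{b_m}=\widehat{b'}\le d(b').$$
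Now (C) gives $a_n\sim a'\precsim b'\sim b_m\precsim b$. By (1), $a\precsim b$. ∎

*Proof of Theorem A.* If $a$ is soft, then $a_n\ne0$ for large $n$, so $d(a)\in\mathrm{SAff}(T)$ by (b) and faithfulness. Together with (c), this shows that $\Phi$ is well defined. Also by (c), order and addition need only be checked when $a$ or $b$ is soft.

*Order.* By Lemma 2, the right side of (3) says $d(a)\le d(b)$ when $a$ is soft, and $d(a)<d(b)$ when it is not. In both cases this is the definition of $\Phi[a]\le\Phi[b]$. So $\Phi$ is an order embedding, and in particular injective.

*Addition.* Since $(a\oplus b)_n=a_n\oplus b_n$, we have $d(a\oplus b)=d(a)+d(b)$. If $a$ or $b$ is soft, then Lemma 2 and (b) give $\widehat{a_n}+\widehat{b_n}<d(a)+d(b)$ for all $n$. So $a\oplus b$ is soft by Lemma 2, and $\Phi[a\oplus b]=\Phi[a]+\Phi[b]$.

*Surjectivity.* The range contains $V(A)$. Let $f=\sup_kf_k$, with $(f_k)$ increasing in $\mathrm{Aff}_{++}(T)$. Replacing $f_k$ by $(1-2^{-k})f_k$, we may assume $0=f_0<f_1<f_2<\cdots$. By (R), choose $c^{(k)}\in B_+$ with $d(c^{(k)})=f_k-f_{k-1}$, and rescale so that $\|c^{(k)}\|\le2^{-k}$. Put $a=\bigoplus_{k\ge1}c^{(k)}$. Since $g_n(c^{(k)})=0$ for $k\ge n$,
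$$\widehat{a_n}=\sum_{k<n}\widehat{g_n(c^{(k)})}\le f_{n-1}<f.$$
Letting $n\to\infty$ gives $d(a)=\sum_kd(c^{(k)})=f$ by monotone convergence. So $a$ is soft by Lemma 2, and $\Phi[a]=f$. ∎

**Remark.** For fixed $\tau$, the rank $d(a)(\tau)=\sup_{n,k}\tau(P_kg_n(a)P_k)$ is a supremum of norm-continuous functions of $a$. It is therefore norm lower semicontinuous. With (a), this gives $d(a)=\sup_kd(P_kaP_k)$. So $\Phi$ is the same map as in [BT], and their applications can use it unchanged.

## 4. Supplement: removing hypothesis (R)

**Theorem B.** *If $A$ is infinite-dimensional, then* (C) *implies* (R). *Hence* (C) *alone gives $\mathrm{Cu}(A)\cong V(A)\sqcup\mathrm{SAff}(T)$.*

This is a known consequence of Thiel's recent rank density theorem [T] and the existence of suprema [CEI]; see [TT, Theorem 6.2] and the introduction of [EHSSTW]. Suprema were constructed in [CEI] with Hilbert modules and in [BTZ] with open projections. The following argument, which I have not seen elsewhere, obtains them directly from the definition of $\precsim$.

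**Lemma 4 (Coward–Elliott–Ivanescu).** *If $y^{(1)}\precsim y^{(2)}\precsim\cdots$ in $B_+$, then the classes $[y^{(j)}]$ have a supremum $[a]$, and $d(a)=\sup_jd(y^{(j)})$.*

*Proof.* We first show that if $z\precsim y$, then $z$ is a norm limit of elements Cuntz equivalent to $y$. It suffices to treat $z=r^*yr$ with $r\in M_k(A)$. Let $s\in1\otimes\mathcal B(\ell^2)$ be the isometry that shifts by $k$ places, so that $rs=0$. For $\delta>0$ put
$$z'=(r+\delta s^*)^*\,y\,(r+\delta s^*).$$
Then $z'\precsim y$ and $s^*z's=\delta^2y$, so $z'\sim y$. (A multiplier $v$ may be used in the definition of $\precsim$, by passing to $vP_l$ with $l\to\infty$.) As $\delta\to0$, we have $z'\to z$.

Now let $X$ be the norm closure of $D=\{z\in B_+:z\precsim y^{(j)}\text{ for some }j\}$. For each $j$, the set
$$G_j=\{z\in X:y^{(j)}\precsim z\}=\bigcap_{n}\ \bigcup_{r\in B}\{z\in X:\|y^{(j)}-r^*zr\|<1/n\}$$
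is a $G_\delta$ in $X$. It is dense, because each $z\in D$ is a limit of elements equivalent to $y^{(i)}$ for some $i\ge j$. By Baire's theorem there is $a\in\bigcap_jG_j$, and $[a]$ is an upper bound of the sequence.

If $[b]$ is any upper bound, then the closed set $\{z:z\precsim b\}$ contains $D$, and hence contains $a$. So $[a]$ is the supremum. Finally, $d(a)\ge\sup_jd(y^{(j)})$ by (a). The reverse inequality follows from $a\in\overline D$ and lower semicontinuity. ∎

For completeness we include Thiel's theorem. The compression and rounding in the last step of the proof are his.

**Lemma 5 (Thiel).** *If $A$ is infinite-dimensional, then every $f\in\mathrm{Aff}_{++}(T)$ is a uniform limit of ranks of positive matrices.*

*Proof.* We first show that $f$ is in the uniform closure of the cone $\{\widehat c:c\in A_+\}$. Let $\mu$ be a real Radon measure on $T$ that is nonnegative on this cone. Write $\mu=\alpha\mu_1-\beta\mu_2$, where $\alpha,\beta\ge0$ and the $\mu_i$ are probability measures with barycentres $\tau_i$. Then $\alpha\tau_1-\beta\tau_2$ is a positive trace, so it equals $\gamma\tau_3$ with $\gamma\ge0$ and $\tau_3\in T$. Since $f$ is continuous and affine, $\int f\,d\mu=\gamma f(\tau_3)\ge0$. The claim follows by Hahn–Banach. It therefore suffices to approximate $\widehat c$ for $c\in A_+$.

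Fix $N$. Being infinite-dimensional, $A$ contains pairwise orthogonal nonzero positive elements $q^{(1)},\dots,q^{(N)}$. By simplicity, some product $z=q^{(1)}r_1q^{(2)}\cdots r_{N-1}q^{(N)}$ with $r_i\in A$ is nonzero. Put $e=zz^*$. For each $i$, writing $z=uq^{(i)}v$ gives
$$e\precsim q^{(i)}vv^*q^{(i)}\sim v^*(q^{(i)})^2v\precsim q^{(i)}.$$
Hence $Nd(e)\le\sum_id(q^{(i)})\le1$.

By simplicity again, $1=\sum_iv_i^*ev_i$ for finitely many $v_i\in A$. Put
$$b=e^{1/2}\Big(\sum_iv_icv_i^*\Big)e^{1/2},\qquad y=\mathrm{diag}\big((b-1)_+,(b-2)_+,\dots\big).$$
Then $\widehat b=\widehat c$, $b\precsim e$, and $y$ is a matrix. For $t\ge0$,
$$0\le t-\#\{j\ge1:j<t\}\le\mathbf 1_{(0,\infty)}(t).$$
Integrating against the spectral measure of $b$ for each trace gives $0\le\widehat c-d(y)\le d(b)\le1/N$. ∎

*Proof of Theorem B.* Let $f\in\mathrm{Aff}_{++}(T)$. Since $\min f>0$, Lemma 5 gives positive matrices $y^{(j)}$ with
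$$(1-2^{-j})f<d(y^{(j)})<(1-2^{-j-1})f.$$
By (C), $y^{(j)}\precsim y^{(j+1)}$. Lemma 4 gives $a\in B_+$ with $d(a)=f$. ∎
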